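\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=3pt,itemsep=1pt,parsep=2pt,label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
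\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{Step~#1.}}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}
\title{Classifying Conditional Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $\sigma$-fields on which a sublinear expectation can be conditioned. For the $G$-expectation and its random generalization, a conditional expectation with the tower property exists exactly for those countably generated $\sigma$-fields that lie between the strict past and the germ of an optional time. For an arbitrary sublinear expectation, we show under each prior that the $\sigma$-fields which allow pasting form a complete lattice. Up to a single linear or worst-case step, this lattice consists of the stopped $\sigma$-fields of one intrinsic filtration and their limits. No continuity or strict monotonicity is assumed.
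\end{abstract}

{\small
\noindent\emph{Keywords} Sublinear expectation; $G$-expectation; Time-consistency; Aggregation; Optional time; Tangent cone

\noindent\emph{AMS 2020 Subject Classification} 60G65; 60A10; 60G40; 93E20; 91B06
}

\section{Introduction}

Let $\cP$ be a set of probability measures on a measurable space $(\Omega,\cF)$, not assumed to be dominated, and consider the sublinear expectation
\[
  \cE(\xi)=\sup_{P\in\cP}E^P[\xi].
\]
We ask on which $\sigma$-fields $\cG\subseteq\cF$ it can be conditioned. Following Nutz and van Handel~\cite{NvH}, we require a conditional expectation $\eta$ of $\xi$ to solve the aggregation problem
\begin{equation}\label{eq:agg}
  \eta=\mathop{\esssup^P}_{P'\in\cP(\cG;P)}E^{P'}[\xi|\cG]\quad P\mbox{-a.s.}\quad\mbox{for all }P\in\cP,
\end{equation}
where $\cP(\cG;P)$ consists of the $P'\in\cP$ that agree with $P$ on $\cG$, and to have the tower property
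\begin{equation}\label{eq:tower}
  \cE(\eta)=\cE(\xi).
\end{equation}
We say that $\cE$ \emph{can be conditioned on} $\cG$ if every bounded measurable $\xi$ admits a bounded $\eta$ with these properties. When $\cP$ is a singleton, every $\sigma$-field qualifies. Nonlinear constructions, on the other hand, start from a filtration that is built into the model. In~\cite{NvH}, the conditional expectation is constructed on path space for $\cG=\cF_\tau$, where $\tau$ is a stopping time, and it is shown how far the class of random variables $\xi$ can be pushed. The corresponding question for $\cG$ has, to our knowledge, remained open. It matters because bridges, time reversal, filtering and the enlargement of filtrations all condition on $\sigma$-fields of a different kind.

Our leading examples are Peng's $G$-expectation~\cite{Peng07,Peng08} and the random $G$-expectation~\cite{Nutz13,NvH}, where $\cP$ is the set of martingale laws whose volatility stays in a given set $\bD$. Here we obtain a complete answer (Theorems~\ref{th:G} and~\ref{th:randomG}). If the volatility is uncertain and does not vanish, then $\cE$ can be conditioned on a countably generated $\cG$ if and only if
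\begin{equation}\label{eq:sandwichIntro}
  \cF_{\tau-}\subseteq\cG\subseteq\cF_{\tau+}
\end{equation}
for an optional time $\tau$, modulo the nullsets of each $P\in\cP$. Thus the construction of~\cite{NvH} extends to optional times and to partial information about the germ of the path, and it extends no further. In particular, the four operations mentioned above have no time-consistent counterpart under the $G$-expectation.

Behind this result is a structure theorem for all sublinear expectations (Theorem~\ref{th:main}). There are two trivial cases in which every $\sigma$-field allows pasting: linear expectations, and the worst-case expectation $\xi\mapsto\sup\xi$. The theorem says that these are the only sources of freedom in the order in which information can be revealed. Under each $P\in\cP$, the $\sigma$-fields that allow pasting form a complete lattice. Those that are nested with all the others form a filtration which is determined by $\cE$ alone, and the remaining ones are exactly those that lead to a member of this filtration by one linear or worst-case step. When $\cP$ is dominated, this describes all conditional expectations of $\cE$. In general it is a necessary condition under each prior separately, and the passage to a single time $\tau$ in~\eqref{eq:sandwichIntro} uses the structure of path space.

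The approach is to linearize. We show that $\cP$ can be recovered from its tangent cones in the spaces $L^2(Q)$, $Q\in\cP$, and that pasting at $\cG$ is possible precisely when these cones split along the orthogonal projections $x\mapsto\1_A(x-E^Q[x|\cG])$, $A\in\cG$. Two such splittings commute except on a linear subspace of the cone. This reduces the problem to the invariant subspaces of classical conditional expectations, which we can compute. For the $G$-expectation, the tangent cone is the orthogonal complement of the stochastic integrals.

Let us relate this to earlier work. The link between time-consistency and pasting is well known; see~\cite{Delbaen,EpsteinSchneider} and, for general $\sigma$-fields in the nondominated case, Bartl~\cite{Bartl}, who also studies a nonlinear Fubini theorem. Conditional $G$-expectations at random times appear in~\cite{HuPeng,NutzSoner,NvH}. That other $\sigma$-fields cause difficulties is noted in~\cite{CohenJiPeng}, and only a weak tower property is obtained in general for the enlarged filtration of~\cite{BiaginiZhang}. Several results show that too much consistency forces a collapse: under law invariance~\cite{KupperSchachermayer}, under strict monotonicity and consistency for \emph{all} $\sigma$-fields~\cite{BertonDoldiMaggis}, for mutually independent random variables~\cite{HuLi}, and for players with different information~\cite{Ellis}. The closest relative of Theorem~\ref{th:main} is Gorman's theorem~\cite{Gorman} on overlapping separable sets of coordinates of a utility function, together with the resulting tree decomposition (see also~\cite{MoehringRadermacher}), and we have modelled our statement on these. Those arguments work with individual blocks of a partition on which the functional depends nontrivially. They are not available here: the atoms of our $\sigma$-fields are typically polar, and the $G$-expectation has neither a reference measure nor strict monotonicity. Among our tools, Lemma~\ref{le:tangent} uses an approximate reverse information projection~\cite{CsiszarMatus}, Lemma~\ref{le:cone} is an analogue for cones of the commutation of $M$-projections~\cite{AlfsenEffros}, and the description of martingale densities by orthogonality goes back to~\cite{JacodYor}.

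\section{General Classification}\label{se:main}

\subsection{Notation}

In this section, $(\Omega,\cF)$ is any measurable space. We enlarge $\cP$ so that it contains every probability measure $R$ with $E^R[\xi]\le\cE(\xi)$ for all bounded measurable $\xi$. This does not change $\cE$, and it makes $\cP$ convex and closed in total variation, hence closed under countable mixtures. We write $\cG^P$ for the $\sigma$-field generated by $\cG$ and all $P$-nullsets.

Let $P_1\ll P_2$ on $\cG$ and $A\in\cG$. The \emph{pasting of $P_1$ with $P_2$ on $A$} is the probability measure
\begin{equation}\label{eq:paste}
  R(F)=P_1(F\setminus A)+E^{P_1}\big[\1_A\,P_2(F|\cG)\big],\quad F\in\cF.
\end{equation}
We call $\cG$ \emph{stable} for a set of measures if that set is closed under this operation. Stability already follows from much less than \eqref{eq:agg} and~\eqref{eq:tower}.

\begin{lemma}\label{le:stable}
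Suppose that for each bounded measurable $\xi$ there is a bounded function $\eta$ with $\cE(\eta)\le\cE(\xi)$ such that, for all $P\in\cP$, $\eta$ is $\cG^P$-measurable and $\eta\ge E^P[\xi|\cG]$ $P$-a.s. Then $\cG$ is stable for $\cP$.
\end{lemma}

\begin{proof}
Let $R$ be as in~\eqref{eq:paste}. As $\eta$ agrees $(P_1+P_2)/2$-a.s.\ with a $\cG$-measurable function, the inequality $\eta\ge E^{P_2}[\xi|\cG]$ also holds $P_1$-a.s. Therefore $E^R[\xi]\le E^{P_1}[\eta]\le\cE(\xi)$ for all $\xi$, and $R\in\cP$.
\end{proof}

The last condition in the lemma says that $\cE(\1_A(\xi-\eta))\le0$ for all $A\in\cG$. Thus the lemma applies to any notion of conditional expectation that is local, commutes with the addition of $\cG$-measurable functions and has the tower property.

For the rest of this section we fix $P\in\cP$. All $\sigma$-fields are completed under $P$, and sets and functions are identified if they agree $P$-a.s. Let
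\[
  \cP_P=\{Q\in\cP:\,Q\ll P\},\qquad \cZ=\{dQ/dP:\,Q\in\cP_P\},
\]
and let $\fS$ be the family of $\sigma$-fields that are stable for $\cP_P$. Clearly, a $\sigma$-field is stable for $\cP$ if and only if its completion is in $\fS$ for every choice of~$P$.

We say that $\cH\subseteq\cG$ \emph{on} a set $A\in\cG$ if $A\cap D\in\cG$ for all $D\in\cH$. There is a largest such set $A$, and we denote its complement by $\Gamma(\cG,\cH)$. This is the event that $\cG$ does not determine $\cH$. For a given pair $\cG,\cH$ we abbreviate
\[
  \Gamma=\Gamma(\cG,\cH)\in\cG,\qquad \Delta=\Gamma(\cH,\cG)\in\cH.
\]
We call $\cG$ and $\cH$ \emph{nested} if $\Gamma\cap\Delta$ is null. In that case $\Gamma\in\cG\cap\cH$, and we have $\cG\subseteq\cH$ on $\Gamma$ and $\cH\subseteq\cG$ on $\Gamma^c$. The $\sigma$-fields of two stopping times of one filtration are always nested. An element of $\fS$ is called \emph{principal} if it is nested with every element of $\fS$.

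Let $\cG\diamond\cH$ be the $\sigma$-field of all sets in $\cG\vee\cH$ that agree with a set from $\cG$ outside $\Delta$ and with a set from $\cH$ outside $\Gamma$. It equals $\cG\cap\cH$ if the pair is nested, and $\cG\vee\cH$ if $\Gamma=\Delta=\Omega$.

Finally, let $\cI\subseteq\cJ$ be $\sigma$-fields. We say that $\cE$ is \emph{elementary between $\cI$ and $\cJ$}, with the set $C\in\cI$, if the following hold for every $Z\in\cZ$:
\begin{enumerate}
\item[(L)] $E^P[Z|\cJ]=E^P[Z|\cI]$ on $C^c$;
\item[(M)] $rE^P[Z|\cI]\in\cZ$ for every $\cJ$-measurable $r\ge0$ such that $E^P[r|\cI]=1$ and $r=1$ on $C^c$.
\end{enumerate}
In words, the conditional law on $\cJ$ given $\cI$ is known on $C^c$ and completely unknown on $C$. The step from $\cI$ to $\cJ$ is then a linear conditional expectation on $C^c$ and a conditional essential supremum on $C$. The set $C$ may be changed at will outside $\Gamma(\cI,\cJ)$. If $\cI\in\fS$, then by pasting it suffices to check~(M) for $Z=1$.

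\subsection{Main Result}

A $\sigma$-field $\cK$ is called the \emph{limit} of a sequence $(\cG_n)$ if $E^P[f|\cG_n]\to E^P[f|\cK]$ in $L^2(P)$ for all $f\in L^2(P)$.

\begin{theorem}\label{th:main}
Let $\cE$ be any sublinear expectation as above and $P\in\cP$.
\begin{enumerate}
\item The family $\fS$ is closed under arbitrary joins and intersections.
\item If $\cG,\cH\in\fS$, then $\cG\diamond\cH\in\fS$ and $\cE$ is elementary between $\cG\cap\cH$ and $\cG\diamond\cH$.
\item A $\sigma$-field $\cG$ belongs to $\fS$ if and only if there is a principal $\sigma$-field $\cG^+\supseteq\cG$ such that $\cE$ is elementary between $\cG$ and $\cG^+$.
\item If $\cF$ is countably generated, there is a filtration $(\cK_t)$, indexed by the dyadic rationals in $[0,1]$, such that the principal $\sigma$-fields are exactly the limits of $\sigma$-fields $\cK_\tau$, where $\tau$ ranges over the stopping times with finitely many values.
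\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The principal $\sigma$-fields depend only on $\cP_P$. We think of them as the intrinsic filtration of $\cE$; part~(iv) equips it with a clock.
\item If $\cP$ is dominated, we can choose $P$ with $\cP=\cP_P$. Then $\fS$ is exactly the family of $\sigma$-fields on which $\cE$ can be conditioned. Indeed, for $\cG\in\fS$, pasting shows that the variables $E^Q[\xi|\cG]$ with $Q\in\cP$, $Q\sim P$ are directed upward, and their essential supremum satisfies \eqref{eq:agg} and~\eqref{eq:tower}; cf.~\cite{Delbaen}.
\item Since joins commute with completion, any join of $\sigma$-fields that are stable for $\cP$ is again stable for $\cP$, also in the nondominated case.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Throughout, $Q$ denotes a measure equivalent to $P$. In $L^2=L^2(Q)$, we write $N(\cG)$ for the orthogonal complement of $L^2(\cG)$ and consider the orthogonal projections
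\[
  p_A^{\cG}x=\1_A\big(x-E^Q[x|\cG]\big),\quad A\in\cG.
\]
We abbreviate $e=E^Q[\,\cdot\,|\cG]$ and $e'=E^Q[\,\cdot\,|\cH]$.

\step{1} We first linearize the problem. For $Q\in\cP$, let the \emph{tangent cone} $T_Q$ be the closure in $L^2(Q)$ of
\[
  \big\{\lambda(dQ'/dQ-1):\ \lambda\ge0,\ Q'\in\cP_P,\ dQ'/dQ\in L^2(Q)\big\}.
\]
It is a closed convex cone. These cones determine $\cP_P$ in the following sense.

\begin{lemma}\label{le:tangent}
Let $P_0\in\cP$, $P_0\sim P$, and let $R$ be a probability measure such that $dR/dP_0$ is bounded and bounded away from zero. If $dR/dQ-1\in T_Q$ for all $Q\in\cP$ with $Q\sim P$ and $dP_0/dQ\in L^2(Q)$, then $R\in\cP$.
\end{lemma}

\begin{proof}
The set $\cP_P$ is complete in total variation. The relative entropy $H(R|\,\cdot\,)$ is nonnegative and lower semicontinuous on it, and finite at $P_0$. Given $\eps>0$, Ekeland's principle~\cite{Ekeland} yields $Q\in\cP_P$ with $H(R|Q)<\infty$ and
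\[
  H(R|Q')\ge H(R|Q)-\eps\|Q'-Q\|\quad\mbox{for all }Q'\in\cP_P.
\]
In particular $Q\sim P$. Set $v=dQ'/dQ-1$ and apply this to $(1-s)Q+sQ'$ to find $E^R[s^{-1}\log(1+sv)]\le\eps E^Q[|v|]$. For $s\le1/2$ the integrand is bounded below, and it increases to $v$ as $s\downarrow0$. Thus
\begin{equation}\label{eq:foc}
  E^R[v]\le\eps E^Q[|v|].
\end{equation}
The choice $Q'=P_0$ gives $E^R[dP_0/dQ]<\infty$, so that $dP_0/dQ\in L^2(Q)$. By assumption, $w=dR/dQ-1$ is then in $T_Q$. For $v\in L^2(Q)$, \eqref{eq:foc} reads $E^Q[wv]\le\eps E^Q[|v|]$, and this extends to all $v\in T_Q$. Taking $v=w$ shows that $\|R-Q\|=E^Q[|w|]\le\eps$. As $\cP$ is closed, $R\in\cP$.
\end{proof}

\begin{lemma}\label{le:linearize}
We have $\cG\in\fS$ if and only if $p_A^\cG$ and $I-p_A^\cG$ map $T_Q$ into itself for all $A\in\cG$ and all $Q\in\cP$ with $Q\sim P$.
\end{lemma}

\begin{proof}
Write $p_A=p_A^\cG$. Let $\cG\in\fS$ and let $x=dQ'/dQ\in L^2(Q)$ for some $Q'\in\cP_P$. The pasting of $Q'$ with $Q$ on $A$ has density $(I-p_A)x$, so $(I-p_A)(x-1)\in T_Q$. With $x_s=1+s(x-1)$, the pasting of $Q$ with $x_sQ$ on $A$ has density $1+s\,p_Ax/ex_s$. Since $ex_s\ge1-s$, dividing by $s$ and letting $s\to0$ gives $p_A(x-1)\in T_Q$.

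For the converse, let $R$ be as in~\eqref{eq:paste} and $P_0=(P+P_1+P_2)/3$. If we replace $P_i$ by $(1-s)P_i+sP_0$, the pasted measures converge to $R$ as $s\to0$, by Scheff\'e's lemma. Hence we may assume that the densities $dP_i/dP_0$ are bounded and bounded away from zero; the same then holds for $dR/dP_0$. Let $Q$ be as in Lemma~\ref{le:tangent} and $x_i=dP_i/dQ\in L^2(Q)$. The function $\zeta=ex_1/ex_2\ge0$ is bounded, and
\[
  dR/dQ-1=(I-p_A)(x_1-1)+\zeta\,p_A(x_2-1).
\]
Approximating $\zeta$ by simple functions, we see that both terms are in $T_Q$. Lemma~\ref{le:tangent} shows that $R\in\cP$.
\end{proof}

\step{2} Next, we pass from cones to subspaces. All subspaces are understood to be closed.

\begin{lemma}\label{le:cone}
Let $T$ be a closed convex cone in a real Hilbert space and $\fp$ a set of orthogonal projections such that $p$ and $I-p$ map $T$ into itself for all $p\in\fp$. Set $V=T\cap(-T)$ and $W=\overline{T-T}\ominus V$.
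\begin{enumerate}
\item The subspaces $V$ and $W$ are invariant under $\fp$, and the elements of $\fp$ commute on $W$.
\item If an orthogonal projection $q$ leaves invariant every subspace that is invariant under $\fp$, then $q$ and $I-q$ map $T$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariance is clear. For $p,p'\in\fp$ and $x\in T$, both $pp'(I-p)x$ and its negative $p(I-p')(I-p)x$ lie in $T$. Hence $pp'(I-p)$ maps $W$ into $V\cap W=\{0\}$. That is, $pp'=pp'p$ on $W$, and taking adjoints yields~(i).

As $T=V\oplus(T\cap W)$ and $qV\subseteq V$, it suffices for~(ii) to consider $x\in T\cap W$. Let $\mathfrak{B}$ be the Boolean algebra of projections on $W$ generated by $\fp$. Its elements map $T\cap W$ into itself. Their ranges are invariant under $\fp$, so they commute with $q$. The closed span of $\mathfrak{B}x$ is also invariant and thus contains $qx$. It follows that $qx$ is a limit of sums
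\[
  \sum_{i:\,a_ix\ne0}\frac{\br{qx,a_ix}}{\|a_ix\|^2}\,a_ix
\]
over finite partitions $(a_i)$ of the identity in $\mathfrak{B}$. The coefficients are nonnegative because $\br{qx,a_ix}=\|qa_ix\|^2$. Therefore $qx\in T$, and the same argument applies to $I-q$.
\end{proof}

We call a subspace of $L^2(Q)$ \emph{$\cG$-invariant} if it is invariant under all $p^\cG_A$. In terms of the orthogonal projection $\Pi$ onto the subspace, this means that $\Pi$ maps $N(\cG)$ into itself and commutes there with multiplication by $L^\infty(\cG)$. A $\sigma$-field $\cK$ is \emph{subordinate} to a family $(\cG_i)$ if, for each $Q\sim P$, every subspace that is $\cG_i$-invariant for all $i$ is $\cK$-invariant. By Lemmata~\ref{le:linearize} and~\ref{le:cone},
\begin{equation}\label{eq:subord}
  \mbox{a $\sigma$-field subordinate to elements of $\fS$ belongs to $\fS$.}
\end{equation}
Part~(i) of the theorem is now contained in the next lemma.

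\begin{lemma}\label{le:lattice}
The following are subordinate to $(\cG_i)$: the join, the intersection, the limit of any convergent sequence from the family, and, if the family is a filtration, the $\sigma$-field of any stopping time with finitely many values.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto a subspace that is $\cG_i$-invariant for all $i$. If $\cK$ is the join and $u\in N(\cK)$, then $\Pi(\zeta u)=\zeta\Pi u$ for each finite product $\zeta$ of bounded functions that are measurable for some $\cG_i$. This follows by induction, because $N(\cK)\subseteq N(\cG_i)$ is closed under such multiplications. By a monotone class argument it holds for all $\zeta\in L^\infty(\cK)$. Moreover, $\Pi(\zeta u)\in N(\cG_i)$ has mean zero, so $\Pi u\in N(\cK)$. If $\cK$ is the intersection, then $N(\cK)$ is the closed span of the spaces $N(\cG_i)$, and the claim is immediate.

If $\cG_n\to\cK$, Bayes' rule shows that the convergence also holds under $Q$. For $A\in\cK$, the operators $Q(A|\cG_n)\,p_\Omega^{\cG_n}$ commute with $\Pi$ and converge strongly to $p_A^\cK$. Finally, $p_A^{\cG_\tau}=\sum_t p^{\cG_t}_{A\cap\{\tau=t\}}$.
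\end{proof}

\step{3} We now compute the invariant subspaces of two $\sigma$-fields $\cG,\cH$. The following observation will be used repeatedly:
\begin{equation}\label{eq:obs}
  \mbox{if $\1_Af$ is $\cH$-measurable for all $A\in\cG$, then $f=0$ on $\Delta$.}
\end{equation}
Indeed, $\{f\ne0\}\in\cH$, and $\cG\subseteq\cH$ on this set.

Let $\cI=\cG\cap\cH$, $\cJ=\cG\diamond\cH$ and $K=L^2(\cJ)\ominus L^2(\cI)$. By its definition, $\cJ$ contains $\cI$, all $A\in\cG$ with $A\subseteq\Gamma$, and all $D\in\cH$ with $D\subseteq\Delta$. On $\Gamma$ it is generated by the latter two classes, and on $\Gamma^c$ we have $\cJ\subseteq\cG$. Therefore $K_\cG:=(I-e)L^2(\cJ)$ is a subspace of $K$, and it is the closed span of the functions
\[
  \zeta\phi_D,\qquad \phi_D:=\1_D-e\1_D,\qquad \zeta\in L^\infty(\cG),\quad D\in\cH,\quad D\subseteq\Delta.
\]
Let $\Gamma'\subseteq\Gamma$ be the essential union of the sets $\{\phi_D\ne0\}=\{0<e\1_D<1\}$ over these $D$. It is null if and only if all these $D$ are in $\cG$, that is, if and only if $\cG$ and $\cH$ are nested. We define $K_\cH$ and $\Delta'$ symmetrically. A function in $L^2(\cJ)$ is orthogonal to $K_\cG$ precisely when it is $\cG$-measurable. In particular, $K_\cG+K_\cH$ is dense in $K$.

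\begin{lemma}\label{le:overlap}
Let $M$ be a $\cG$- and $\cH$-invariant subspace, with projection $\Pi$.
\begin{enumerate}
\item The subspace $M$ is $\cJ$-invariant.
\item There is a set $C\in\cI$ such that $\Pi u=\1_Cu$ for all $u\in K$.
\item If the projections $p_A^\cG$ and $p_D^\cH$ all commute on $M$, then $M\perp K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by showing that for $D\in\cH$ with $D\subseteq\Delta$,
\begin{equation}\label{eq:key}
  u\in N(\cG)\ \mbox{ and }\ \1_Du=0\quad\mbox{imply}\quad \1_D\Pi u=0.
\end{equation}
Since $p_D^\cH u=0$, we have $p_D^\cH\Pi u=0$, so $\1_D\Pi u$ is $\cH$-measurable. The same applies to $\1_Au$ for any $A\in\cG$, and $\Pi(\1_Au)=\1_A\Pi u$. Thus \eqref{eq:key} follows from~\eqref{eq:obs}.

(i) Let $\cG^\Delta$ consist of the measurable sets that agree with a set from $\cG$ outside $\Delta$. Then $N(\cG^\Delta)=\{u\in N(\cG):\1_\Delta u=0\}$, and \eqref{eq:key} shows that $M$ is $\cG^\Delta$-invariant. By symmetry it is $\cH^\Gamma$-invariant. As $\cJ=(\cG\vee\cH)\cap\cG^\Delta\cap\cH^\Gamma$, the proof of Lemma~\ref{le:lattice} applies.

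(ii) By (i), $\Pi$ maps $K_\cG$ into itself. Let $D_0,\dots,D_n\in\cH$ be a partition of $\Omega$ with $D_j\subseteq\Delta$ for $j\ge1$. Set $m_i=e\1_{D_i}$, $\phi_i=\1_{D_i}-m_i$ and $\beta_{ij}=e(\phi_i\Pi\phi_j)$. The random matrix $\beta$ is symmetric, its rows sum to zero, and its $i$th row vanishes where $m_i=0$. If $j\ge1$ and $i,k\ne j$, the function
\[
  m_k\phi_i-m_i\phi_k=m_k\1_{D_i}-m_i\1_{D_k}\in N(\cG)
\]
vanishes on $D_j$, and \eqref{eq:key} yields $m_k\beta_{ji}=m_i\beta_{jk}$. Fix $\omega$ and discard the indices with $m_i(\omega)=0$. Then the ratio $\beta_{ij}/(m_im_j)$ has the same value for any two pairs $\{i,j\}$ of distinct indices that share a nonzero index. Any two pairs are linked by a chain of such moves, so the ratio is constant. Since $e(\phi_i\phi_j)=-m_im_j$ for $i\ne j$, and the rows of this matrix also sum to zero, $\beta$ is a scalar multiple of the matrix $(e(\phi_i\phi_j))$.

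Apply this to the partition generated by two sets $D,D'\in\cH$ contained in $\Delta$. We find that the ratios $e(\phi_D\Pi\phi_D)/e(\phi_D^2)\in[0,1]$ for different $D$ agree wherever both are defined. They combine into a $\cG$-measurable function $c\ge0$, taken to be zero outside $\Gamma'$, such that $e(\phi_D\Pi\phi_{D'})=c\,e(\phi_D\phi_{D'})$. Hence $\Pi u=cu$ on $K_\cG$. In the same way, $\Pi w=c'w$ on $K_\cH$ for an $\cH$-measurable $c'\geq0$ that vanishes outside $\Delta'$. Both $c$ and $c'$ are $\cJ$-measurable.

For $u\in K_\cG$ and $w\in K_\cH$, the symmetry of $\Pi$ gives $\br{(c-c')u,w}=0$, so $(c-c')u$ is $\cH$-measurable. As we may replace $u$ by $\1_Au$, \eqref{eq:obs} shows that $(c-c')u=0$ on $\Delta$. Thus $c=c'$ on $\Gamma'\cap\Delta'$, and $\Pi$ acts on $K$ as multiplication by $\gamma=c\vee c'$. The function $\gamma$ is orthogonal to $K_\cG$, because $\gamma u=\Pi u$ has mean zero for $u\in K_\cG$, and likewise to $K_\cH$. Hence it is $\cI$-measurable. Since $\Pi^2=\Pi$, we can take $C=\{\gamma=1\}$.

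(iii) Let $u\in\1_CK_\cG\subseteq M$ and $q=p^\cH_\Delta$. Commutation with $p^\cG_\Omega$ gives $qu\in N(\cG)$, and then commutation with $p^\cG_A$ gives $\1_Aqu=q(\1_Au)$. The latter reads $\1_A\1_\Delta e'u=\1_\Delta e'(\1_Au)$, so $\1_\Delta e'u=0$ by~\eqref{eq:obs}. Applied to $\zeta u$ with $\zeta\in L^\infty(\cG)$, this shows that $u$ is orthogonal to all the functions $\zeta\phi_D$ that span $K_\cG$. Thus $\1_CK_\cG=\{0\}$, by symmetry $\1_CK_\cH=\{0\}$, and so $\Pi$ vanishes on $K$.
\end{proof}

\step{4} We prove part~(ii) of the theorem. Let $\cG,\cH\in\fS$. Then $\cI,\cJ\in\fS$ by~\eqref{eq:subord}. For $Q\in\cP$, $Q\sim P$, apply Lemma~\ref{le:overlap} to the subspaces $V$ and $W$ that Lemma~\ref{le:cone} associates with $T_Q$. Writing $K_Q$ for the space $K$ under $Q$, we obtain a set $C_Q\in\cI$ such that
\begin{equation}\label{eq:dich}
  \1_{C_Q}K_Q\subseteq T_Q\quad\mbox{and}\quad \1_{C_Q^c}K_Q\perp T_Q.
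\end{equation}

Let $C\in\cI$ be the smallest set for which (L) holds. It is already the smallest such set for some sequence $(Z_n)_{n\ge1}$ in $\cZ$. Let $r$ be as in~(M); we must show that $R=rP$ is in $\cP$. Approximating $r$ by $r\wedge n+E^P[r-r\wedge n|\cI]$, we may assume that it is bounded. Set $P_0=\frac12P+\sum_n2^{-n-1}Z_nP$, let $Q$ be as in Lemma~\ref{le:tangent}, and write $x=dP/dQ$. Then $x-1$ and $xZ_n-1$ are in $T_Q$. By~\eqref{eq:dich}, $E^Q[x|\cJ]$ and $E^Q[xZ_n|\cJ]$ are $\cI$-measurable on $C_Q^c$, and hence so is their ratio $E^P[Z_n|\cJ]$. Thus $C\subseteq C_Q$. We now decompose
\[
  rx-1=\big(E^Q[x|\cI]-1\big)+\big(rE^Q[x|\cJ]-E^Q[x|\cI]\big)+r\big(x-E^Q[x|\cJ]\big).
\]
The first and third terms are in $T_Q$ by Lemma~\ref{le:linearize}. The second is in $K_Q$ because $E^P[r|\cI]=1$, and it vanishes outside $C_Q$, so it is in $T_Q$ by~\eqref{eq:dich}. Hence $dR/dQ-1\in T_Q$. As also $dP_0/dQ-1\in T_Q$, Lemma~\ref{le:tangent} applies to $(1-s)R+sP_0$ for $0<s<1$, and letting $s\to0$ gives $R\in\cP$.

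\step{5} We turn to part~(iii); from now on $Q=P$. Suppose first that $\cE$ is elementary between $\cG$ and some $\cG^+\in\fS$, and let $R$ be as in~\eqref{eq:paste}. As in Lemma~\ref{le:linearize}, we may assume $P_1\sim P_2\sim P$. By (L), the density of $R$ on $\cG^+$ has the form in~(M), so it belongs to $\cZ$. Pasting this measure at $\cG^+$ with $P_2$ on $A$, and then with $P_1$ on $A^c$, produces $R$. Thus $\cG\in\fS$.

Conversely, let $\cG\in\fS$, and consider all $\cG'\in\fS$ containing $\cG$ such that $\cE$ is elementary between $\cG$ and $\cG'$. This family contains the join of any chain $(\cG_\alpha)$ in it. Indeed, if the corresponding sets are normalized by $C_\alpha\subseteq\Gamma(\cG,\cG_\alpha)$, then $C_\alpha=C_\beta\cap\Gamma(\cG,\cG_\alpha)$ whenever $\cG_\alpha\subseteq\cG_\beta$. With $C$ the essential union of the $C_\alpha$, both (L) and (M) pass to the join by martingale convergence and the closedness of $\cZ$. By Zorn's lemma there is a maximal element $\cG^+$, with a set $C_0\in\cG$. We claim that $\cG^+$ is principal.

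Let $\cH\in\fS$. We use the notation of Step~3 for the pair $\cG^+,\cH$, and we let $C\in\cI$ be the set from Step~4. The $\sigma$-field $\tilde\cG=\cG^+\vee\cJ\in\fS$ agrees with $\cJ$ on $\Gamma$ and with $\cG^+$ on $\Gamma^c$. Hence
\[
  L^2(\tilde\cG)\ominus L^2(\cG^+)=K_{\cG^+}\subseteq K,
\]
and $\cE$ is elementary between $\cG^+$ and $\tilde\cG$ with the set $C$. Let $S=\Gamma(\cG,\cG^+)$. The point is that the two consecutive steps are of the same type:
\begin{equation}\label{eq:types}
  C=C_0\quad\mbox{on}\quad S\cap\Gamma'.
\end{equation}

To see this, let $K_0=L^2(\cG^+)\ominus L^2(\cG)$, and let $(C^*,C_0^*)$ be either $(C,C_0^c)$ or $(C^c,C_0)$. Then $\1_{C^*}K\perp\1_{C_0^*}K_0$. Indeed, bounded functions are dense in both spaces; for those in one space we have $1+\eps h\in\cZ$ for small $\eps$ by~(M), while those in the other are orthogonal to $\cZ$ by~(L). Suppose that $F_1=S\cap\Gamma'\cap C^*\cap C_0^*\in\cG^+$ is not null. If all $\cG^+$-measurable subsets of $F_1$ were in $\cI$, then $F_1\subseteq\Delta^c$, whereas $P(\Delta|\cG^+)>0$ on $\Gamma'$. So there is a non-null $F_0\subseteq F_1$ in $\cG^+$ with $P(F_0|\cI)<1$. For any $F\subseteq F_0$ in $\cG^+$, the $\cG^+$-measurable function $f=\1_F-P(F|\cI)$ lies in $\1_{C^*}K$. Being orthogonal to $\1_{C_0^*}K_0$, it is $\cG$-measurable on $C_0^*$, and thus $F=C_0^*\cap\{f>0\}\in\cG$. This means that $F_0\subseteq S^c$, a contradiction, and \eqref{eq:types} follows.

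The set $\tilde C=(C_0\cap S)\cup(C\setminus S)$ is in $\cG$. It agrees with $C_0$ on $S$ and with $C$ on $\Gamma'$, so both steps are elementary with $\tilde C$. Then $\cE$ is elementary between $\cG$ and $\tilde\cG$: property (L) is clear, and for (M) we factor $r$ into $E^P[r|\cG^+]$ and $r/E^P[r|\cG^+]$ (with $0/0=1$) and paste at $\cG^+$. By maximality, $\tilde\cG=\cG^+$. Thus $\Gamma'$ is null, and $\cG^+$ is nested with $\cH$.

\step{6} It remains to prove part~(iv). We first note that $\cG$ and $\cH$ are nested if and only if $L^2(\cH)$ is $\cG$-invariant. Necessity is immediate. Conversely, invariance and~\eqref{eq:obs} give $\1_D=e\1_D$ on $\Delta$ for all $D\in\cH$. For $D\subseteq\Delta$ this means $D\in\cG$, so $\Gamma'$ is null. In view of~\eqref{eq:subord}, any $\sigma$-field subordinate to principal ones is therefore principal, and Lemma~\ref{le:lattice} applies.

As $L^2(P)$ is separable, there are principal $\sigma$-fields $\cG_1,\cG_2,\dots$ such that every principal $\sigma$-field is a limit of a sequence chosen from them. Let $\cK_0$ be trivial and $\cK_1=\cF$. If $s<t$ are consecutive multiples of $2^{-(n-1)}$, define
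\[
  \cK_{(s+t)/2}=(\cK_s\vee\cG_n)\cap\cK_t.
\]
This yields a filtration of principal $\sigma$-fields, and all limits of its stopped $\sigma$-fields are principal. To conclude, we show that each nontrivial $\cG_n$ is a stopped $\sigma$-field. The sets $A_t=\Gamma(\cK_t,\cG_n)^c\in\cK_t\cap\cG_n$ increase from $A_0=\varnothing$ to $A_1=\Omega$. For $s<t$ as above, we have $\cK_s\subseteq\cG_n\subseteq\cK_t$ on $A_t\setminus A_s$. Hence this set belongs to $\cK_{(s+t)/2}$, and $\cK_{(s+t)/2}$ agrees with $\cG_n$ on it. Thus $\cG_n=\cK_\tau$ for the stopping time that equals $(s+t)/2$ on $A_t\setminus A_s$. This completes the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Application to $G$-Expectations}\label{se:G}

From now on, $\Omega=C_0(\R_+,\R^d)$ with its Borel $\sigma$-field $\cF$, canonical process $B$ and raw filtration $(\cF_t)$. We write $\cF_t^*$ for the universal completion. An \emph{optional time} is a function $\tau:\Omega\to[0,\infty]$ with $\{\tau<t\}\in\cF_t^*$ for all $t$. Let $\fM$ be the set of laws under which $B$ is a local martingale, and $\fM_a$ the subset for which $\br{B}$ is absolutely continuous. Given a Borel set $\bD$ of positive semidefinite matrices, let
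\[
  \cP=\{P\in\fM_a:\ d\br{B}_t/dt\in\bD\ \ P\times dt\mbox{-a.e.}\}.
\]
For compact and convex $\bD$, the resulting $\cE$ is the $G$-expectation.

\begin{theorem}\label{th:G}
Suppose that $\bD$ has at least two elements and $0\notin\bD$. For a countably generated $\sigma$-field $\cG\subseteq\cF$, the following are equivalent.
\begin{enumerate}
\item $\cE$ can be conditioned on $\cG$.
\item $\cG$ is stable for $\cP$.
\item There is an optional time $\tau$ such that, for all $P\in\cP$ and $t\ge0$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
  F\cap\{\tau>t\}&\in\cG^P&&\mbox{for all }F\in\cF_t,\\
  A\cap\{\tau<t\}&\in\cF_t^P&&\mbox{for all }A\in\cG.
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

The two lines of~\eqref{eq:sandwich} are the inclusions $\cF_{\tau-}\subseteq\cG^P$ and $\cG\subseteq\cF^P_{\tau+}$. We obtain the theorem from Theorem~\ref{th:randomG} below, and record here a consequence: any $\sigma$-field that allows conditioning and reveals one coordinate at one time must reveal the entire past.

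\begin{corollary}\label{co:bridge}
Let $\bD$ be a bounded set of positive definite matrices with at least two elements. If $\cE$ can be conditioned on a countably generated $\cG$ and $B^{(1)}_t$ is $\cG$-measurable, then $\cF_t\subseteq\cG^P$ for all $P\in\cP$.
\end{corollary}

\begin{proof}
Let $s<t$. On $\{\tau<s\}$, the variable $B_t^{(1)}$ is $\cF_s^P$-measurable and therefore equal to $B^{(1)}_s$. As $\br{B^{(1)}}$ is strictly increasing, this event is null. Hence $\tau\ge t$ a.s., so that $\cF_s\subseteq\cG^P$ for all $s<t$, and the paths are continuous.
\end{proof}

In particular, for $0<s<t$, such a $G$-expectation cannot be conditioned on $\sigma(B_t)$, on $\sigma(B_u:u\ge t)$, on $\cF_s\vee\sigma(B_t)$, or, when $d\ge2$, on $\sigma(B^{(1)}_u:u\le t)$.

\begin{remark}
The obstruction is not one of measurability. If $\bD$ is compact and convex, then $\cP$ is convex and weakly closed~\cite[Lem.\,3.2]{NvH}. In Lemma~\ref{le:stable} it then suffices to consider bounded continuous $\xi$. Thus (iii) is necessary even if only such random variables are to be conditioned.
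\end{remark}

\section{Application to Random $G$-Expectations}\label{se:randomG}

We now let $\bD_t(\omega)\subseteq\R^{d\times d}$ depend on time and on the path. As in~\cite{NvH}, the only regularity we impose is that the graph of $\bD$ is progressively measurable. Let $\omega\otimes_t\omega'$ be the path that follows $\omega$ until time $t$ and then has the increments of $\omega'$, and write $\xi^{t,\omega}=\xi(\omega\otimes_t\cdot\,)$. Define
\[
  \cP(t,\omega)=\big\{Q\in\fM_a:\ d\br{B}_u/du\in\bD_{t+u}(\omega\otimes_t B)\ \ Q\times du\mbox{-a.e.}\big\},
\]
and assume that $\cP=\cP(0,\omega)$ is nonempty.

We use two facts from~\cite{NvH}. First, $\fM_a$ is a Borel set, and there are progressively measurable processes $\br{B}$ and $\hat a$ that serve as the quadratic variation under every $P\in\fM$ and as its density under every $P\in\fM_a$~\cite[Sect.\,4]{NvH}. Second, for bounded Borel $\xi$, the function $\cE_t(\xi)(\omega)=\sup_{Q\in\cP(t,\omega)}E^Q[\xi^{t,\omega}]$ is $\cF_t^*$-measurable and satisfies~\eqref{eq:agg} with $\cG=\cF_t$~\cite[Thms.\,2.3 and~4.3]{NvH}.

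Let $Y^{(i,n)}$ be the $i$th coordinate of $B$, stopped when $|B|$ reaches $n$. A law $P$ is in $\fM$ if and only if it gives mean zero to all the variables
\begin{equation}\label{eq:gains}
  f\,(Y^{(i,n)}_t-Y^{(i,n)}_s),\qquad s\le t,\quad f\mbox{ bounded and $\cF_s$-measurable}.
\end{equation}
It is in $\cP$ if, in addition, it is carried by the Borel set of paths for which $\br{B}=\int\hat a\,du$ and $\hat a_u\in\bD_u$ for a.e.\ $u$. Hence $\cP$ already contains every law dominated by $\cE$, as required in Section~\ref{se:main}.

\begin{assumption}\label{as:random}
\begin{enumerate}
\item \emph{Nonvanishing volatility:} $0\notin\bD_t(\omega)$ for all $(t,\omega)$.
\item \emph{Uncertain volatility:} For each $q\in\Q_+$ there is an event $E_q\in\cF_{q+}$ such that $\cE_q(\1_{E_q})>0$ and $\cE_q(\1_{E_q^c})>0$ $P$-a.s.\ for all $P\in\cP$.
\end{enumerate}
\end{assumption}

Condition~(ii) says that Blumenthal's zero--one law fails at all rational times. In the setting of Theorem~\ref{th:G}, pick $a\ne a'$ in $\bD$ and let $E_q$ be the event that $n(\br{B}_{q+1/n}-\br{B}_q)\to a$. Continuing after time $q$ with a Brownian motion of covariance $a$ or $a'$ shows that~(ii) holds. So Theorem~\ref{th:G} is contained in the following.

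\begin{theorem}\label{th:randomG}
Under Assumption~\ref{as:random}, statements \textup{(i)--(iii)} of Theorem~\ref{th:G} are equivalent for every countably generated $\cG\subseteq\cF$.
\end{theorem}

The proof occupies four lemmata. We first find the time $\tau$ under a single measure, provided that this measure makes enough use of the uncertainty. Call $P\in\cP$ \emph{rich} if $0<P(E_q|\cF_q)<1$ a.s.\ for all $q\in\Q_+$.

\begin{lemma}\label{le:rich}
Every countable subset of $\cP$ is dominated by a rich measure.
\end{lemma}

\begin{proof}
The essential supremum in~\eqref{eq:agg} is attained along a sequence. By Assumption~\ref{as:random}(ii), a countable mixture thus yields, for each $P$ and $q$, a measure $P^q\in\cP(\cF_q;P)$ with $0<P^q(E_q|\cF_q)<1$ a.s. Enlarge the given set to a countable set that is closed under the maps $P\mapsto P^q$, and let $\bar P$ be a mixture of its elements with positive weights. If $F\in\cF_q$ and $\bar P(F\cap E_q)=0$, then $P(F)=P^q(F)=0$ for each element $P$, so $\bar P(F)=0$. The same holds for $E_q^c$, and hence $\bar P$ is rich.
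\end{proof}

\begin{lemma}\label{le:single}
Let $\cG\subseteq\cF$ be stable for $\cP$ and let $P$ be rich. Then there is a random time $\sigma$ such that \eqref{eq:sandwich} holds under $P$ with $\sigma$ in place of $\tau$.
\end{lemma}

\begin{proof}
All expectations are taken under $P$. For $x\in L^2$, let $(x_t)$ be the c\`adl\`ag martingale with terminal value $x$ in the usual augmentation of $(\cF_t)$. Let $U$ be the closed span of the variables~\eqref{eq:gains}; this is the space of square-integrable stochastic integrals of $B$. For $x\in U$, the martingale $(x_t)$ is continuous with $x_0=0$, so $x_t$ is $\cF_t^P$-measurable. Let $V$ be the orthogonal complement of $U$ among the variables with mean zero. Both $U$ and $V$ are closed under stopping, and under $x\mapsto g(x-x_t)$ for bounded $\cF^P_{t+}$-measurable $g$. Indeed, these operations are self-adjoint and preserve $U$.

\step{1} We identify the tangent cone. If a bounded $x$ with mean zero is written as $x=u+v$ with $u\in U$ and $v\in V$, then stopping when $|u_t|$ reaches $n$ makes $v$ bounded. Hence the bounded elements are dense in $V$. Moreover, a density $Z\in L^2$ defines an element of $\cP$ if and only if $Z-1\in V$, because an absolutely continuous change of measure does not affect the quadratic variation. Thus $T_P=V$.

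By Lemma~\ref{le:linearize}, $V$ is $\cG$-invariant, and then so is $U$. Consequently $U=U'\oplus U''$, where $U'=U\cap L^2(\cG^P)$ and $U''=U\cap N(\cG)$, and
\begin{equation}\label{eq:module}
  \zeta c\in U\quad\mbox{for all }\zeta\in L^\infty(\cG^P)\mbox{ and }c\in U''.
\end{equation}

\step{2} We show that for $q\in\Q_+$ and $F\in\cF_q$,
\begin{equation}\label{eq:localize}
  \1_F(a-a_q)\in U'\quad\mbox{for all }a\in U'.
\end{equation}
The variable $v=\1_F(\1_{E_q}-P(E_q|\cF_q))$ is $\cF_{q+}$-measurable with $E[v|\cF_q]=0$, so it is in $V$. Let $c\in U''$. Applying \eqref{eq:module} to truncations of $a$ gives $E[vac]=0$. We also have $E[va_qc]=E[va_qc_q]=0$. Hence $v(a-a_q)\in U$ is orthogonal to $U''$, that is, it lies in $U'$. By iteration, $v^k(a-a_q)\in U'$ for all $k\ge1$. Since $P$ is rich, $1-(1-v^2)^n\to\1_F$ boundedly, and \eqref{eq:localize} follows. Taking $F=\Omega$ and using self-adjointness, we also see that $c_q\in U''$ for all $c\in U''$.

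\step{3} Let $(a^n)$ be dense in $U'$ and define, with $\sup\varnothing=0$,
\[
  \sigma=\sup\{q\in\Q_+:\ a^n\ne a^n_q\mbox{ for some }n\}.
\]
By~\eqref{eq:localize}, $F\cap\{a^n\ne a^n_q\}\in\cG^P$ for $F\in\cF_q$. Taking the union over $n$ and $q>t$ yields the first line of~\eqref{eq:sandwich}. For $c\in U''$, the variable $c_q\1_{\{\sigma>q\}}$ is therefore $\cG^P$-measurable. As it is also in $N(\cG)$, it vanishes. By continuity, the martingales from $U''$ are zero on $[0,\sigma]$, whereas those from $U'$ are constant after $\sigma$ by definition.

Decompose $Y=Y^{(i,n)}$ as $Y_\infty=a+c$ with $a\in U'$ and $c\in U''$. By the above, $c_t=Y_t-Y_{t\wedge\sigma}$. Let $\cC$ be the countable set of bounded variables $c$ obtained in this way. By Assumption~\ref{as:random}(i), $B$ is a.s.\ not constant on any interval, and so
\begin{equation}\label{eq:optional}
  \{\sigma<t\}=\bigcup_{c\in\cC}\ \bigcup_{q<t}\,\{c_q\ne0\}\in\cF_t^P.
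\end{equation}

\step{4} Let $A\in\cG$ and write $\1_A=P(A)+a+v$ with $a\in U$ and $v\in V$. As the projection onto $U$ commutes with $E[\,\cdot\,|\cG]$, we have $a\in U'$. Let $c\in\cC$ and $q<t$. Then $\1_Ac_q\in U$ by~\eqref{eq:module}, while $c_q(v-v_t)$ and $c_q^2(v-v_t)$ are in $V$. Therefore
\[
  0=E\big[\1_A\,c_q^2(v-v_t)\big]=E\big[v\,c_q^2(v-v_t)\big]=E\big[c_q^2(v-v_t)^2\big].
\]
In view of~\eqref{eq:optional}, $v=v_t$ on $\{\sigma<t\}$, and we already know that $a=a_t$ on this set. Thus $A\cap\{\sigma<t\}\in\cF_{t+}^P$. Applying this along a sequence $t_k\uparrow t$ gives the second line of~\eqref{eq:sandwich}.
\end{proof}

The next lemma aggregates these times. The common value is the first moment at which $\cG$ is determined under every continuation of the path.

\begin{lemma}\label{le:aggregate}
If $\cG$ is countably generated and stable for $\cP$, then there is an optional time $\tau$ such that \eqref{eq:sandwich} holds for all $P\in\cP$.
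\end{lemma}

\begin{proof}
Let $\cA$ be a countable field generating $\cG$, and set
\[
  \Lambda_q=\bigcap_{A\in\cA}\big\{\cE_q(\1_A)\wedge\cE_q(\1_{A^c})\le0\big\}\in\cF_q^*,\qquad \tau(\omega)=\inf\{q\in\Q_+:\omega\in\Lambda_q\}.
\]
Then $\tau$ is optional. Fix $P\in\cP$. For each $A\in\cA$ and $q\in\Q_+$, choose a sequence in $\cP(\cF_q;P)$ along which the essential supremum for $\cE_q(\1_A)$ is attained. Let $\bar P$ be a rich measure that dominates $P$ and all these measures, and let $\sigma$ be the time from Lemma~\ref{le:single} for $\bar P$. It suffices to show that $\tau=\sigma$ $P$-a.s.

On $\{\sigma<q\}$, each $A\in\cA$ agrees $\bar P$-a.s.\ with some $F\in\cF_q$. The same holds under the chosen measures, so $\cE_q(\1_A)=\1_F$ and $\cE_q(\1_{A^c})=\1_{F^c}$ there, $P$-a.s. Hence $\{\sigma<q\}\subseteq\Lambda_q$ $P$-a.s.

On $\Lambda_q$ we have $\bar P(A|\cF_q)\in\{0,1\}$ for all $A\in\cA$. It follows that $A\cap\Lambda_q\in\cF_q^{\bar P}$ for all $A\in\cG^{\bar P}$. For $t>q$, this applies to the sets $\{\sigma>t\}$ and $E_q\cap\{\sigma>t\}$. Thus $E_q$ is $\cF_q^{\bar P}$-measurable on $\Lambda_q\cap\{\sigma>t\}$, and richness forces this set to be null. Hence $\Lambda_q\subseteq\{\sigma\le q\}$ $\bar P$-a.s.
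\end{proof}

Finally, we construct the conditional expectation. The formula is that of~\cite{NvH}, except that the continuation must be compatible with the information in $\cG$ about the germ.

\begin{lemma}\label{le:construct}
Let $\cG$ be countably generated and let $\tau$ be an optional time such that \eqref{eq:sandwich} holds for all $P\in\cP$. Then $\cE$ can be conditioned on $\cG$.
\end{lemma}

\begin{proof}
Let $\xi$ be bounded and Borel, and let $\pi:\Omega\to[0,1]$ generate $\cG$. We agree that $\omega\otimes_\infty\omega'=\omega$ and that $\cP(\infty,\omega)$ contains all laws. For $z=(t,\omega,y)\in[0,\infty]\times\Omega\times[0,1]$, set
\[
  \cQ(z)=\big\{Q\in\cP(t,\omega):\ Q\{\pi^{t,\omega}=y\}=1\big\},\qquad \Psi(z)=\sup_{Q\in\cQ(z)}E^Q[\xi^{t,\omega}].
\]
By Fubini's theorem, the set of $(t,\omega,\omega')$ such that $\hat a_u(\omega')\in\bD_{t+u}(\omega\otimes_t\omega')$ for a.e.\ $u$ is Borel. Hence $\cQ$ has a Borel graph. By~\cite[Props.\,7.47 and 7.50]{BertsekasShreve}, $\Psi$ is upper semianalytic, and for $\eps>0$ there is a universally measurable selector $\nu_\eps(z)\in\cQ(z)$ on $\{\cQ\ne\varnothing\}$ that attains $\Psi(z)$ up to $\eps$. Define
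\[
  S=(\tau,B_{\cdot\wedge\tau},\pi),\qquad \eta=\Psi(S)\vee(-\sup|\xi|).
\]
By the first line of~\eqref{eq:sandwich} and the continuity of the paths, $S$ is $\cG^P$-measurable for every $P\in\cP$. The same then holds for $\eta$.

\step{1} Fix $P\in\cP$. Let $\tilde B=B_{\tau+\cdot}-B_\tau$, with $\tilde B=0$ if $\tau=\infty$, and let $\kappa$ be its regular conditional law given $\cG$. Since $B=B_{\cdot\wedge\tau}\otimes_\tau\tilde B$ and $S$ is $\cG^P$-measurable, we have for a.e.\ $\omega$ that
\[
  E^P[\xi|\cG](\omega)=E^{\kappa(\omega)}[\xi^{\tau(\omega),\omega}]\quad\mbox{and}\quad \pi^{\tau(\omega),\omega}=\pi(\omega)\quad\kappa(\omega)\mbox{-a.s.}
\]
The process $\tilde B$ is a continuous local martingale in the filtration $(\cF^P_{(\tau+u)+})_{u\geq0}$, whose initial $\sigma$-field contains $\cG$ by the second line of~\eqref{eq:sandwich}. Testing with countably many of the variables~\eqref{eq:gains} shows that $\kappa\in\fM$ a.s. On $\{\tau<\infty\}$, the quadratic variation of $\tilde B$ is $\br{B}_{\tau+\cdot}-\br{B}_\tau$, so $\kappa(\omega)\in\cP(\tau(\omega),\omega)$ for a.e.\ $\omega$. Thus $\kappa\in\cQ(S)$ a.s. In particular, $\cQ(S)\ne\varnothing$ and
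\begin{equation}\label{eq:upper}
  E^P[\xi|\cG]\le\Psi(S)=\eta\quad P\mbox{-a.s.}
\end{equation}

\step{2} Let $\nu=\nu_\eps(S)$, and let $R$ be the law of $\omega\otimes_{\tau(\omega)}\omega'$ under the measure $P(d\omega)\,\nu(\omega;d\omega')$. Consider a variable $f(Y_t-Y_s)$ as in~\eqref{eq:gains}. Where $\tau(\omega)<\infty$ we have $\nu(\omega)\in\fM$, and distinguishing the cases $\tau(\omega)\le s$ and $\tau(\omega)>s$ gives
\[
  E^{\nu(\omega)}\big[\big(f(Y_t-Y_s)\big)^{\tau(\omega),\omega}\big]=f(\omega)\,(Y_{t\wedge\tau}-Y_{s\wedge\tau})(\omega).
\]
This is trivially true where $\tau(\omega)=\infty$. The right-hand side has $P$-mean zero by optional stopping, so $R\in\fM$. Quadratic variation is a limit in probability of sums of squared increments, and hence that of the concatenated path is the concatenation of those of its two pieces. The volatility constraint holds for each piece, so $R\in\cP$.

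By the definition of $\cQ$, we have $\pi(\omega\otimes_{\tau(\omega)}\omega')=\pi(\omega)$ a.s. Since $\nu$ and $S$ are a.s.\ functions of $\pi$, it follows that $R\in\cP(\cG;P)$ and
\begin{equation}\label{eq:lower}
  E^R[\xi|\cG]\ge\eta-\eps\quad P\mbox{-a.s.}
\end{equation}
If $P'\in\cP(\cG;P)$, then \eqref{eq:upper} for $P'$ also holds $P$-a.s., as in Lemma~\ref{le:stable}. Together with~\eqref{eq:lower}, this yields~\eqref{eq:agg}. Taking expectations in \eqref{eq:upper} and~\eqref{eq:lower} yields~\eqref{eq:tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:randomG}]
Lemma~\ref{le:stable} shows that (i) implies (ii), Lemma~\ref{le:aggregate} that (ii) implies (iii), and Lemma~\ref{le:construct} that (iii) implies (i).
\end{proof}

\section{Counterexamples}\label{se:counterex}

The statements above invite three questions.
\begin{enumerate}
\item Must one of the inclusions in~\eqref{eq:sandwichIntro} be an equality?
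\item Can the hypotheses on $\bD$ in Theorem~\ref{th:G} be dropped?
\item Can $\cG\diamond\cH$ be replaced by $\cG\vee\cH$ in Theorem~\ref{th:main}?
\end{enumerate}
The examples below answer all of them in the negative.

\subsection{The Germ Can Be Revealed in Part}

\begin{example}
Let $d=1$ and $\bD=[1,2]$, and let $E$ be the event that $n(\br{B}_{1+1/n}-\br{B}_1)\to1$. The $\sigma$-field $\cG=\cF_1\vee\sigma(E)$ satisfies~\eqref{eq:sandwich} with $\tau=1$, so $\cE$ can be conditioned on it. Let $P$ be the law under which $d\br{B}_t/dt$ equals $1$ until time $1$ and then takes a constant value drawn uniformly from $\{1,3/2,2\}$. Then $\cF_1^P\subsetneq\cG^P\subsetneq\cF^P_{1+}$. This is a worst-case step in the sense of Section~\ref{se:main}: the law of the germ can be changed at will.
\end{example}

\subsection{The Volatility Must Be Uncertain and Nonzero}

If $\bD$ is a singleton, then $\cE$ is linear and can be conditioned on anything. If $0\in\bD$, worst-case steps can last for a positive time.

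\begin{example}
Let $d=1$, $\bD=[0,1]$ and $\rho=\inf\{t:B_t\ne0\}$. Set $A=\{1\le\rho<2\}$ and $\cG=\sigma(A)$. Since $A\in\cF_{\rho+}$ and $B$ vanishes until $\rho$, conditioning any $P\in\cP$ on $A$ or on $A^c$ yields an element of $\cP$. Hence
\[
  \eta=\1_A\sup_{P\in\cP:\,P(A)=1}E^P[\xi]+\1_{A^c}\sup_{P\in\cP:\,P(A)=0}E^P[\xi]
\]
satisfies \eqref{eq:agg} and~\eqref{eq:tower}. However, \eqref{eq:sandwich} fails under the law of a Brownian motion that starts moving at a time drawn uniformly from $\{0,1,2\}$. Indeed, $\{\rho\ge1\}$ is then an atom of $\cF_1^P$ that is split by $A$, so the second line of~\eqref{eq:sandwich} would force $\tau\ge1$ on it. As this set is also in $\cF^P_{1/2}$, the first line would put it in $\cG^P$, which is false.
\end{example}

\subsection{The Elementary Step Need Not Reach the Join}

\begin{example}
Let $\Omega=\{1,2,3,4\}$, and let $\cP$ consist of the probability vectors $p$ with $p_1=p_2=1/4$ and $1/8\le p_3\le3/8$. Let $\cG$ and $\cH$ be generated by the partitions $\{1,2\},\{3\},\{4\}$ and $\{1\},\{2,3,4\}$. Both are stable, because all priors have the same conditional law given $\cG$ and the same restriction to $\cH$. Their intersection is trivial and their join is $\cF$, yet $\cE$ is neither linear nor a supremum over $\Omega$. Here $\cG\diamond\cH$ has the atoms $\{1\},\{2\},\{3,4\}$, and on this $\sigma$-field $\cE$ is linear, as Theorem~\ref{th:main} predicts.
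\end{example}

\end{document}
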